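\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}^{s}}
\newcommand{\dimh}{\dim_{\mathrm{H}}}
\newcommand{\dima}{\dim_{\mathrm{A}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Strong separation, overlaps and self-embeddings]{On strong separation, overlaps and self-embeddings of graph-directed attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
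Suppose that two graph-directed systems of similarities have the same graph and the same attractor, that the first satisfies the strong separation condition, and that the second satisfies the open set condition. Ma asked whether the second must also be strongly separated, as is the case for a graph with one vertex. We show that it need not be, already for two vertices and homotheties of the line.

We also identify an obstruction to such examples. If the second system has overlaps, then their Hausdorff dimension is a real zero of the determinant $\det(I-A(z))$ of the first system, and is smaller than the dimension of the attractor. It follows that the answer to Ma's question is positive for every graph without two disjoint cycles.

Finally, we give a negative answer, for homotheties of the line, to a question of Elekes, Keleti and M\'ath\'e. A similar copy of a strongly separated self-similar set inside itself need not be relatively open, and its relative boundary can have any dimension in $[0,1)$.
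\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A self-similar set is generated by many different iterated function systems (IFSs), and one would like to know which properties of a generating system belong to the set itself. Feng and Wang \cite{FW} studied this problem systematically on the line. For the two classical separation conditions, the strong separation condition (SSC) and the open set condition (OSC), it was recently settled by Ma.

\begin{thm}[{\cite[Theorem 1.1]{Ma}}]\label{thm:Ma}
If a self-similar set is generated by an IFS which satisfies the SSC, then every IFS of similarities which generates it and satisfies the OSC also satisfies the SSC.
\end{thm}

No relation between the contraction ratios of the two systems is assumed. In the same paper Ma observes that the proof does not extend directly to graph-directed systems, and raises the following question.

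\begin{question}[{\cite[Section 5]{Ma}}]\label{q:Ma}
Does Theorem \ref{thm:Ma} hold for two graph-directed systems which have the same underlying graph and the same attractor?
\end{question}

An older, closely related question concerns a single copy of a set rather than a decomposition into copies. Let $K$ be a self-similar set with the SSC, and let $g$ be a similarity with $g(K)\subseteq K$. Elekes, Keleti and M\'ath\'e \cite{EKM} proved that $g(K)$ has non-empty interior in $K$, and asked the following.

\begin{question}[{\cite[Section 9]{EKM}}]\label{q:EKM}
Must $g(K)$ be relatively open in $K$?
\end{question}

Xiao \cite{Xiao} showed that the answer is positive when all the generating maps have the same linear part, and gave a counterexample in which the orthogonal parts vary. To our knowledge, the case of homotheties with unequal ratios has not been decided.

In this paper we answer Question \ref{q:Ma}, and we answer Question \ref{q:EKM} for homotheties. Both answers are negative. We also prove a positive result on Question \ref{q:Ma}, which contains Theorem \ref{thm:Ma} and accounts for the special role of the one-vertex graph.

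\subsection{Some preparations}

\subsubsection{Graph-directed systems}

By a \emph{graph} we mean a finite, strongly connected, directed graph $G=(V,E)$ which is not a single cycle. Loops and multiple edges are allowed. We write $E_v$ for the set of edges leaving $v$, and $\tau(e)$ for the terminal vertex of $e$. A \emph{cycle} is a closed path without repeated vertices, taken up to cyclic permutation.

A \emph{system} on $G$ is a family $\Phi=(\varphi_e)_{e\in E}$ of contracting similarities of $\R^d$, whose ratios are denoted by $r_e$. Its \emph{attractor} is the unique family $(K_v)_{v\in V}$ of non-empty compact sets such that
\begin{equation}\label{eq:attractor}
K_v=\bigcup_{e\in E_v}\varphi_e(K_{\tau(e)})\qquad(v\in V).
\end{equation}
The system satisfies the \emph{SSC} if each of these unions is disjoint. It satisfies the \emph{OSC} if there are non-empty bounded open sets $U_v$ such that, for every $v$, the sets $\varphi_e(U_{\tau(e)})$, $e\in E_v$, are pairwise disjoint subsets of $U_v$. The SSC implies the OSC. An IFS is a system on a graph with one vertex.

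\subsubsection{The determinant and the overlap}

For $z\in\mathbb{C}$, let $A_\Phi(z)$ be the $V\times V$ matrix with entries
\[
A_\Phi(z)_{vw}=\sum_{e\in E_v,\ \tau(e)=w}r_e^{\,z},
\]
and put
\[
P_\Phi(z)=\det\bigl(I-A_\Phi(z)\bigr).
\]
Thus $A_\Phi(0)$ is the adjacency matrix of $G$. The \emph{similarity dimension} of $\Phi$ is the unique $s>0$ for which $A_\Phi(s)$ has spectral radius $1$. It is the largest real zero of $P_\Phi$.

The \emph{overlap} of $\Phi$ is the compact set $O(\Phi)=\bigcup_{v\in V}O_v(\Phi)$, where
\[
O_v(\Phi)=\bigcup_{\substack{e,f\in E_v\\ e\neq f}}\varphi_e(K_{\tau(e)})\cap\varphi_f(K_{\tau(f)}).
\]
It is empty exactly when $\Phi$ satisfies the SSC.

\subsection{Main results}

\subsubsection{Strong separation is not inherited}

In the statements below, a \emph{homothety} of $\R$ is a map $x\mapsto rx+b$ with $r>0$.

\begin{thm}\label{thm:counter}
There are a graph $G$ and two systems $\Phi,\Psi$ of homotheties of $\R$ on $G$, with the same attractor, such that $\Phi$ satisfies the SSC, while $\Psi$ satisfies the OSC and not the SSC. Moreover, either of the following can be arranged.
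\begin{enumerate}
\item $G$ has two vertices.
\item $G$ has three vertices, and $\Psi$ satisfies the OSC with open intervals.
\end{enumerate}
\end{thm}

By Theorem \ref{thm:Ma}, the number of vertices in (1) is the smallest possible.

\subsubsection{The dimension of the overlap}

Although overlaps can occur, their dimension is confined to a finite set which is determined by $\Phi$. Here the two graphs need not be the same.

\begin{thm}\label{thm:zero}
Let $\Phi$ and $\Psi$ be systems in $\R^d$, on graphs $G$ and $G'$ with the same vertex set, which have the same attractor. Assume that $\Phi$ satisfies the SSC and has similarity dimension $s$, and that $\Psi$ satisfies the OSC. If $O(\Psi)\neq\emptyset$, then $t=\dimh O(\Psi)$ satisfies
\[
0\le t<s\qquad\text{and}\qquad P_\Phi(t)=0 .
\]
\end{thm}

\begin{cor}\label{cor:positive}
For $\Phi$ and $\Psi$ as in Theorem \ref{thm:zero}, the system $\Psi$ satisfies the SSC in each of the following cases.
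\begin{enumerate}
\item $P_\Phi$ has no zero in $[0,s)$.
\item Every two cycles of $G$ have a common vertex.
\item $O(\Psi)$ is at most countable, and $1$ is not an eigenvalue of the adjacency matrix of $G$.
\end{enumerate}
\end{cor}

Theorem \ref{thm:Ma} is the one-vertex case of (2). For graphs with two vertices, (2) gives a positive answer to Question \ref{q:Ma} unless both vertices carry loops, and Theorem \ref{thm:counter} shows that this exception is needed. We do not determine exactly which graphs with two disjoint cycles carry a counterexample.

\subsubsection{Self-embeddings}

For a single copy there is no comparable restriction on the dimension.

\begin{thm}\label{thm:embedding}
For every $t\in[0,1)$ there are an IFS of homotheties of $\R$, which satisfies the SSC and has only two distinct contraction ratios, and a homothety $g$, with the following property. The attractor $K$ satisfies $g(K)\subseteq K$, and the boundary of $g(K)$ relative to $K$ is non-empty and has Hausdorff dimension $t$. In particular, $g(K)$ is not relatively open in $K$.
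\end{thm}

By Xiao's theorem, two ratios cannot be replaced by one.

\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes notation and states the known results that we use. In Section \ref{sec:copies} we show that the overlap has only finitely many rescaled pieces, and use its microsets to deduce that its Hausdorff and box dimensions agree. Theorem \ref{thm:zero} and Corollary \ref{cor:positive} are proved in Section \ref{sec:zero}. The constructions for Theorems \ref{thm:counter} and \ref{thm:embedding} are given in Sections \ref{sec:counter} and \ref{sec:embedding}, and their proofs do not depend on Sections \ref{sec:copies} and \ref{sec:zero}.

\section{Preliminaries}\label{sec:prelim}

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ which depends only on the systems under consideration, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\subsection{Hausdorff measure and the open set condition}

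The following theorem combines results of Mauldin and Williams \cite{MW} and of Wang \cite{Wang}.

\begin{thm}\label{thm:MW}
Let $\Phi$ be a system with attractor $(K_v)$ and similarity dimension $s$. Then $\Phi$ satisfies the OSC if and only if $0<\Hs(K_v)<\infty$ for every $v$.
\end{thm}

In particular, two systems which satisfy the OSC and have the same attractor have the same similarity dimension.

\subsection{Cylinders}

Let $\Phi$ satisfy the SSC. For a path $u=e_1\cdots e_n$ we put
\[
\varphi_u=\varphi_{e_1}\circ\cdots\circ\varphi_{e_n},\quad r_u=r_{e_1}\cdots r_{e_n},\quad \tau(u)=\tau(e_n),\quad K_u=\varphi_u(K_{\tau(u)}).
\]
The sets $K_u$ are called \emph{cylinders}. Let $r_{\min}=\min_e r_e$. Let $\kappa\in(0,1)$ be a lower bound for the distance between two different pieces in any of the unions \eqref{eq:attractor}. By considering the last cylinder which contains two given points, one sees that for every non-empty path $u$ starting at $v$,
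\begin{equation}\label{eq:gap}
\dist(K_u,K_v\setminus K_u)\ge\kappa r_u .
\end{equation}

For $0<\delta<1$, let $\Pi_v(\delta)$ be the set of paths $e_1\cdots e_n$ starting at $v$ such that $r_{e_1}\cdots r_{e_n}\le\delta<r_{e_1}\cdots r_{e_{n-1}}$. The cylinders $K_u$, $u\in\Pi_v(\delta)$, partition $K_v$, and
\begin{equation}\label{eq:section}
r_{\min}\delta<r_u\le\delta\qquad(u\in\Pi_v(\delta)).
\end{equation}
Since $\Hs(K_u)\asymp r_u^s$, we have $\#\Pi_v(\delta)\asymp\delta^{-s}$. Also, every non-empty relatively open subset of $K_v$ has positive $\Hs$-measure.

\subsection{Microsets}

Let $Q=[0,1]^d$. A \emph{microset} of a compact set $F\subseteq\R^d$ is a Hausdorff limit of non-empty sets $Q\cap g_n(F)$, where the $g_n$ are similarities of ratio at least $1$. We need the following theorem, which rests on ideas of Furstenberg \cite{Fur}; see \cite{KOR} and \cite[Chapter 5]{Fraser}.

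\begin{thm}\label{thm:microset}
Every non-empty compact set $F\subseteq\R^d$ has a microset whose Hausdorff dimension equals the Assouad dimension $\dima F$.
\end{thm}

Recall that the lower and upper box dimensions of $F$ lie between $\dimh F$ and $\dima F$.

\subsection{Components and Landau's theorem}

Two points of a bounded set $F$ belong to the same \emph{$\delta$-component} if they can be joined by a finite chain in $F$ with steps of length at most $\delta$. Let $N(F,\delta)$ be the number of $\delta$-components, with $N(\emptyset,\delta)=0$. Let $M(F,\delta)$ be the least number of sets of diameter at most $\delta$ which cover $F$. Then $N(F,\delta)\le M(F,\delta)$, and $N(g(F),\delta)=N(F,\delta/r)$ for a similarity $g$ of ratio $r$.

The function $N(F,\cdot)$ encodes the gap sequence of $F$ in the sense of Rao, Ruan and Yang \cite{RRY}. On the line, its Mellin transform is essentially the geometric zeta function of \cite{LvF}.

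\begin{lem}\label{lem:components}
Let $F=F_1\cup\dots\cup F_k$ be bounded. Then
\[
\sum_{j}N(F_j,\delta)-N(F,\delta)\ge0 .
\]
The left hand side is $0$ if the distance between any two of the $F_j$ exceeds $\delta$, and it is at least $1$ if two of the $F_j$ intersect.
\end{lem}

\begin{proof}
Send each $\delta$-component of each $F_j$ to the $\delta$-component of $F$ which contains it. This map is onto. It is injective in the first case, and it is not injective in the second.
\end{proof}

We will use Landau's theorem in the following form \cite[Chapter II, \S5]{Widder}.

\begin{thm}\label{thm:Landau}
Let $D\ge0$ be measurable on $(0,1]$ and bounded on compact subsets. Suppose that
\[
\widehat D(z)=\int_0^1D(\delta)\,\delta^{z-1}\,d\delta
\]
converges for real $z>t$ and diverges for real $z<t$. Then $\widehat D$ is holomorphic in $\{\operatorname{Re}z>t\}$, and it has no holomorphic continuation to a neighborhood of $t$.
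\end{thm}

\section{Similar copies and microsets of the overlap}\label{sec:copies}

In this section and the next, $\Phi$ and $\Psi=(\psi_e)_{e\in E'}$ are as in Theorem \ref{thm:zero}. We denote the ratio of $\psi_e$ by $\rho_e$, and put
\[
L_e=\psi_e(K_{\tau(e)})\quad(e\in E'),\qquad O_v=O_v(\Psi).
\]
Paths and cylinders always refer to $\Phi$.

\subsection{Finitely many large copies}

For self-similar sets the next proposition is due to Elekes, Keleti and M\'ath\'e \cite[Proposition 4.3]{EKM}. We prove the graph-directed version by magnifying a small displacement, in the spirit of that paper.

\begin{prop}\label{prop:finite}
Let $v,w\in V$ and $c>0$. There are only finitely many subsets of $K_v$ of the form $g(K_w)$, where $g$ is a similarity of ratio at least $c$.
\end{prop}

\begin{proof}
By strong connectedness, the affine hulls of the sets $K_v$ all have the same dimension. Every similarity which maps $K_w$ into $K_v$ therefore maps the hull of $K_w$ onto the hull of $K_v$. After restricting all maps to these hulls, we may assume that each $K_v$ affinely spans $\R^d$.

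Write $K=K_w$, and suppose that $g_n$ are distinct similarities of ratio at least $c$ with $g_n(K)\subseteq K_v$. Passing to a subsequence, we may assume that $g_n$ converges to a similarity $g$, and that $g_n\ne g$ for all $n$. The sets $g_n(K)$ are subsets of $K_v$ which lie in shrinking neighborhoods of the closed set $g(K)$. Since $\Hs(K_v)<\infty$, it follows that $\Hs(g_n(K)\setminus g(K))\to0$. Hence $h_n=g^{-1}\circ g_n$ satisfies
\[
h_n\to\id,\qquad h_n\neq\id,\qquad \varepsilon_n:=\Hs(h_n(K)\setminus K)\to0 .
\]

Put $\eta_n=\max_{x\in K}|h_n(x)-x|$. Since $K$ spans $\R^d$, we have $\eta_n>0$, and the Lipschitz constant of the affine map $h_n-\id$ is $\lesssim\eta_n$. Consequently there is an $\ell$, independent of $n$, and a path $u_n$ of length $\ell$ starting at $w$, such that
\[
\eta_n/2\le|h_n(x)-x|\le\eta_n\qquad(x\in K_{u_n}).
\]

Let $\theta=\kappa r_{\min}$. For large $n$, the set $K_{u_n}$ is partitioned by cylinders $K_p$ with $p\in\Pi_w(\eta_n/\theta)$. Their images under $h_n$ are disjoint, and $\Hs(K_{u_n})$ is bounded below independently of $n$. So one of them, say $K_{p_n}$, satisfies
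\[
\Hs(h_n(K_{p_n})\setminus K)\lesssim\varepsilon_n\,\Hs(K_{p_n}).
\]
By \eqref{eq:section} we have $\theta r_{p_n}\le\eta_n<\kappa r_{p_n}$. Hence \eqref{eq:gap} gives $h_n(K_{p_n})\cap K\subseteq K_{p_n}$.

Pass to a subsequence along which $\tau(p_n)$ is a fixed vertex $w'$, and let $f_n=\varphi_{p_n}^{-1}\circ h_n\circ\varphi_{p_n}$. Then
\begin{equation}\label{eq:fn}
\Hs(f_n(K_{w'})\setminus K_{w'})\to0,
\qquad
\theta/2\le|f_n(x)-x|\le\kappa\quad(x\in K_{w'}).
\end{equation}
The linear part of $f_n$ is an orthogonal conjugate of the linear part of $h_n$, so it tends to the identity. Along a further subsequence, $f_n$ therefore converges to a translation $x\mapsto x+b$ with $b\neq0$.

If $x\in K_{w'}$ and $x+b\notin K_{w'}$, then for large $n$ the map $f_n$ sends a fixed neighborhood of $x$ into the complement of $K_{w'}$. That neighborhood meets $K_{w'}$ in a set of positive measure, contrary to \eqref{eq:fn}. Thus $K_{w'}+b\subseteq K_{w'}$, which is impossible for a non-empty bounded set.
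\end{proof}

\subsection{Rescaled pieces}

For a non-empty path $u$ starting at $v$ and an edge $e\in E'_v$, define
\[
T(u,e)=\varphi_u^{-1}(K_u\cap L_e)\subseteq K_{\tau(u)} .
\]

\begin{lem}\label{lem:types}
The compact sets $T(u,e)$ form a finite family.
\end{lem}

\begin{proof}
Let $\Delta=\max\{1,\max_v\diam K_v\}$ and $\delta=\kappa r_u/(2\Delta)$. The set $L_e$ is the union of the sets $\psi_e(K_p)$, $p\in\Pi_{\tau(e)}(\delta)$. Each of these is a subset of $K_v$ of diameter less than $\kappa r_u$. By \eqref{eq:gap}, it is either contained in $K_u$ or disjoint from $K_u$.

Hence $T(u,e)$ is a union of some of the sets $\varphi_u^{-1}\psi_e\varphi_p(K_{\tau(p)})$, each contained in $K_{\tau(u)}$. By \eqref{eq:section}, the ratio of $\varphi_u^{-1}\psi_e\varphi_p$ is at least $\kappa r_{\min}\rho_e/(2\Delta)$, which does not depend on $u$. Proposition \ref{prop:finite} leaves only finitely many such sets, and hence only finitely many unions.
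\end{proof}

Two disjoint compact sets are at positive distance. Therefore Lemma \ref{lem:types} provides a constant $\kappa'\in(0,\kappa]$ such that, for every non-empty path $u$ starting at $v$ and all distinct $e,f\in E'_v$,
\begin{equation}\label{eq:gap2}
K_u\cap O_v=\emptyset\quad\Longrightarrow\quad\dist(K_u\cap L_e,\,K_u\cap L_f)\ge\kappa' r_u .
\end{equation}

\subsection{Microsets of the overlap}

Under the SSC, a microset is contained in a similar copy of a limit of rescaled pieces; see \cite[Theorem 1.3]{Dayan} for subsets of self-similar sets. We apply the same argument to $O_v$, for which there are only finitely many rescaled pieces.

\begin{prop}\label{prop:box}
If $O_v\neq\emptyset$, then $\dima O_v=\dimh O_v$. In particular,
\[
M(O_v,\delta)=\delta^{-\dimh O_v+o(1)}\qquad(\delta\to0).
\]
\end{prop}

\begin{proof}
By Theorem \ref{thm:microset}, it suffices to show that every microset $F=\lim_n Q\cap g_n(O_v)$ satisfies $\dimh F\le\dimh O_v$. Let $\lambda_n$ be the ratio of $g_n$. If $(\lambda_n)$ has a bounded subsequence, then $g_n$ converges to a similarity $g$ along a subsequence, and $F\subseteq g(O_v)$.

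Suppose now that $\lambda_n\to\infty$, and put $\delta_n=2\sqrt d/(\kappa r_{\min}\lambda_n)$. By \eqref{eq:gap} and \eqref{eq:section}, the cube $g_n^{-1}(Q)$ meets exactly one cylinder $K_{u_n}$ with $u_n\in\Pi_v(\delta_n)$. Hence
\[
Q\cap g_n(O_v)\subseteq g_n\varphi_{u_n}(S_n),
\]
where
\[
S_n=\varphi_{u_n}^{-1}(K_{u_n}\cap O_v)=\bigcup_{\substack{e,f\in E'_v\\ e\ne f}}T(u_n,e)\cap T(u_n,f).
\]
By Lemma \ref{lem:types}, we may assume that $S_n=S$ does not depend on $n$. The similarities $g_n\varphi_{u_n}$ have ratios $\asymp1$, and each maps some point of $S$ into $Q$. So they converge along a subsequence to a similarity $g$, and $F\subseteq g(S)$. Since $S$ is similar to a subset of $O_v$, the claim follows.
\end{proof}

\section{The dimension of the overlap}\label{sec:zero}

\subsection{The defect}

Put $N_v(\delta)=N(K_v,\delta)$. Then $N_v(\delta)\lesssim\delta^{-s}$ for $\delta\le1$. Since $\Phi$ satisfies the SSC, Lemma \ref{lem:components} gives
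\begin{equation}\label{eq:renewal}
N_v(\delta)=\sum_{e\in E_v}N_{\tau(e)}(\delta/r_e)\qquad(0<\delta<\kappa).
\end{equation}
The corresponding identity for $\Psi$ may fail, and we define the \emph{defect}
\begin{equation}\label{eq:defect}
D_v(\delta)=\sum_{e\in E'_v}N_{\tau(e)}(\delta/\rho_e)-N_v(\delta)\ \ge\ 0 .
\end{equation}
A defect of this kind already appears in \cite{Ma}. We first relate it to the size of the overlap, and then locate the singularities of its Mellin transform.

\begin{lem}\label{lem:defect}
For all sufficiently small $\delta$ we have $D_v(\delta)\asymp M(O_v,\delta)$. In particular, $D_v(\delta)=0$ for small $\delta$ if $O_v=\emptyset$.
\end{lem}

\begin{proof}
Let $\Pi=\Pi_v\bigl(\delta/(\kappa' r_{\min})\bigr)$. Every $u\in\Pi$ satisfies $\kappa' r_u>\delta$ and $\diam K_u\lesssim\delta$. By \eqref{eq:gap}, the cylinders $K_u$, $u\in\Pi$, are at mutual distance greater than $\delta$. Applying Lemma \ref{lem:components} to $K_v$ and to each $L_e$, we obtain
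\[
D_v(\delta)=\sum_{u\in\Pi}d_u,\qquad d_u=\sum_{e\in E'_v}N(K_u\cap L_e,\delta)-N(K_u,\delta).
\]
If $K_u\cap O_v=\emptyset$, then $d_u=0$ by \eqref{eq:gap2} and Lemma \ref{lem:components}. Otherwise $d_u\ge1$ by Lemma \ref{lem:components}, and $d_u\lesssim1$ because $\diam K_u\lesssim\delta$. Therefore
\[
D_v(\delta)\asymp\#\{u\in\Pi:K_u\cap O_v\ne\emptyset\}.
\]
The right hand side is comparable to $M(O_v,\delta)$, since the cylinders have diameter $\lesssim\delta$ and are more than $\delta$ apart.
\end{proof}

\subsection{Poles and zeros}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
For $\operatorname{Re}z>s$, define the column vectors
\[
\widehat N(z)=\Bigl(\int_0^1N_v(\delta)\,\delta^{z-1}d\delta\Bigr)_{v\in V},
\qquad
\widehat D(z)=\Bigl(\int_0^1D_v(\delta)\,\delta^{z-1}d\delta\Bigr)_{v\in V}.
\]
For $0<r<1$, a change of variables gives
\[
\int_0^1N_w(\delta/r)\,\delta^{z-1}d\delta=r^z\widehat N_w(z)+r^z\int_1^{1/r}N_w(\delta)\,\delta^{z-1}d\delta ,
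\]
and the last term is an entire function of $z$. So is the integral of any bounded function over $[\kappa,1]$ against $\delta^{z-1}$. Hence \eqref{eq:renewal} and \eqref{eq:defect} yield
\begin{align}
(I-A_\Phi(z))\,\widehat N(z)&=R_1(z),\label{eq:MellinN}\\
\widehat D(z)&=(A_\Psi(z)-I)\,\widehat N(z)+R_2(z),\label{eq:MellinD}
\end{align}
where $R_1$ and $R_2$ are entire and vector-valued.

The entire function $P_\Phi$ tends to $1$ as $z\to+\infty$, so it is not identically zero. By \eqref{eq:MellinN} and Cramer's rule, $\widehat N$ extends meromorphically to $\mathbb{C}$, with poles only at zeros of $P_\Phi$. By \eqref{eq:MellinD}, the same is true of
\[
Z(z)=\sum_{v\in V}\widehat D_v(z).
\]

Assume that $O(\Psi)\neq\emptyset$, and let $t=\dimh O(\Psi)$, so that $0\le t\le s$. By Lemma \ref{lem:defect} and Proposition \ref{prop:box},
\[
\sum_{v\in V}D_v(\delta)=\delta^{-t+o(1)}\qquad(\delta\to0).
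\]
The integral defining $Z(z)$ thus converges for real $z>t$ and diverges for real $z<t$. By Theorem \ref{thm:Landau}, $t$ is a pole of $Z$. Hence $P_\Phi(t)=0$.

It remains to show that $s$ is not a pole of $Z$. By Theorem \ref{thm:MW}, the similarity dimension of $\Psi$ is also $s$. The matrix $A_\Psi(s)$ is irreducible, so there is a strictly positive row vector $y$ with $yA_\Psi(s)=y$. Equation \eqref{eq:MellinD} gives
\[
y\widehat D(z)=y\bigl(A_\Psi(z)-A_\Psi(s)\bigr)\widehat N(z)+yR_2(z).
\]
As $z\downarrow s$ along the real axis, we have $A_\Psi(z)-A_\Psi(s)=O(z-s)$. We also have $\widehat N(z)=O(1/(z-s))$, because $N_v(\delta)\lesssim\delta^{-s}$. So $y\widehat D(z)$ stays bounded. All entries of $\widehat D(z)$ are non-negative for real $z>s$, and therefore $Z(z)$ stays bounded as well. Thus $s$ is not a pole of $Z$, and $t<s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:positive}]
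Case (1) is immediate from Theorem \ref{thm:zero}.

For (2), write $r_\gamma$ for the product of the ratios along a cycle $\gamma$. Expanding the determinant and decomposing permutations into cycles gives
\[
P_\Phi(z)=\sum_{\mathcal C}(-1)^{\#\mathcal C}\prod_{\gamma\in\mathcal C}r_\gamma^{\,z},
\]
where $\mathcal C$ runs over all collections of pairwise vertex-disjoint cycles of $G$, including the empty one. If every two cycles meet, this reads $P_\Phi(z)=1-\sum_\gamma r_\gamma^{\,z}$. This function is strictly increasing on $\R$, so $s$ is its only real zero, and (1) applies.

For (3), a non-empty countable overlap has dimension $0$. Theorem \ref{thm:zero} would then give $\det(I-A_\Phi(0))=0$, contrary to the assumption.
\end{proof}

\section{Two systems on the same graph}\label{sec:counter}

We describe a system by writing down its equations \eqref{eq:attractor}. To \emph{expand} a piece $f(X)$ means to replace it by the images under $f$ of the pieces in the equation for $X$. Expanding pieces preserves both the attractor and the SSC.

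In both constructions the attractor includes a set $X$ and the set $Y=X\cup(X+1)$, where $X$ and $X+1$ intersect. Splitting a copy of $Y$ into two copies of $X$ creates an overlap. It also changes the graph, and the examples are designed so that this change can be matched by expansions.

\subsection{Two vertices}

\begin{proof}[Proof of Theorem \ref{thm:counter}(1)]
Let $f_j(x)=(x+j)/16$, and let $X$ be the attractor of the IFS
\[
\{f_j:j\in\{0,4,8,9,12,13,15,19\}\}.
\]
Then $X\subseteq[0,19/15]$. Also $0,1\in X$, since these are the fixed points of $f_0$ and $f_{15}$. Put $Y=X\cup(X+1)$. We have $f_j(Y)=f_j(X)\cup f_{j+1}(X)$ and $f_j(X)+1=f_{j+16}(X)$, and therefore
\begin{align}
X&=\bigcup_{j\in\{0,4,15,19\}}f_j(X)\ \cup\bigcup_{j\in\{8,12\}}f_j(Y),\label{eq:X}\\
Y&=\bigcup_{j\in\{0,4,31,35\}}f_j(X)\ \cup\bigcup_{j\in\{8,12,15,19,24,28\}}f_j(Y).\label{eq:Y}
\end{align}
Both $X$ and $Y$ lie in $[0,3)$, and in each equation any two labels differ by at least $3$. So both unions are disjoint.

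We keep \eqref{eq:Y}, and modify \eqref{eq:X} in two ways.
\begin{itemize}
\item For $\Phi$, expand $f_0(X)$ and $f_4(X)$ using \eqref{eq:X}. The new equation has $2+2\cdot4=10$ copies of $X$ and $2+2\cdot2=6$ copies of $Y$.
\item For $\Psi$, replace $f_8(Y)$ by the two pieces $f_8(X)$ and $f_9(X)$, and expand $f_{12}(Y)$ using \eqref{eq:Y}. The new equation has $4+2+4=10$ copies of $X$ and $6$ copies of $Y$.
\end{itemize}
Thus $\Phi$ and $\Psi$ are systems on the same graph, whose adjacency matrix is
\[
\begin{pmatrix}10&6\\4&6\end{pmatrix},
\]
and both have the attractor $(X,Y)$. The system $\Phi$ satisfies the SSC. The system $\Psi$ does not, because $f_8(1)=f_9(0)$.

With $x=16^{-z}$, the two matrices are
\[
A_\Phi(z)=\begin{pmatrix}2x+8x^2&2x+4x^2\\4x&6x\end{pmatrix},
\qquad
A_\Psi(z)=\begin{pmatrix}6x+4x^2&6x^2\\4x&6x\end{pmatrix}.
\]
At $x=1/8$ both fix the positive vector $(1,2)^T$, so both systems have similarity dimension $3/4$. Theorem \ref{thm:MW}, applied to $\Phi$, shows that $X$ and $Y$ have positive and finite $\mathcal H^{3/4}$-measure. The same theorem, applied to $\Psi$, now shows that $\Psi$ satisfies the OSC.
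\end{proof}

\begin{rem}
In this example $P_\Phi(z)=(1+2x)(1-2x)(1-8x)$, whose real zeros are $z=1/4$ and $z=3/4$. The overlap of $\Psi$ is $f_8(X\cap(X+1))$. So Theorem \ref{thm:zero} gives $\dimh(X\cap(X+1))=1/4$.
\end{rem}

\subsection{Touching intervals}

\begin{proof}[Proof of Theorem \ref{thm:counter}(2)]
Now let $f_j(x)=(x+j)/9$. Let $X,Z\subseteq[0,1]$ be the non-empty compact sets determined by
\begin{align*}
X&=f_0(X)\cup f_2(X)\cup f_3(X)\cup f_5(Z)\cup f_8(X),\\
Z&=f_0(X)\cup f_2(Z)\cup f_4(X)\cup f_6(Z)\cup f_8(X).
\end{align*}
Then $0,1\in X$. For $Y=X\cup(X+1)\subseteq[0,2]$ we obtain
\begin{align*}
X&=f_0(X)\cup f_2(Y)\cup f_5(Z)\cup f_8(X),\\
Y&=f_0(X)\cup f_2(Y)\cup f_5(Z)\cup f_8(Y)\cup f_{11}(Y)\cup f_{14}(Z)\cup f_{17}(X),\\
Z&=f_0(X)\cup f_2(Z)\cup f_4(X)\cup f_6(Z)\cup f_8(X).
\end{align*}
If $X,Y,Z$ are replaced on the right hand sides by $[0,1],[0,2],[0,1]$, then each line becomes a union of disjoint closed subintervals of $[0,1]$, $[0,2]$ and $[0,1]$, respectively. The numbers of copies of $(X,Y,Z)$ in the three lines are $(2,1,1)$, $(2,3,2)$ and $(3,0,2)$.

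We keep the last two equations, and modify the first.
\begin{itemize}
\item For $\Phi$, expand $f_5(Z)$. The numbers of copies become
\[
(2,1,1)-(0,0,1)+(3,0,2)=(5,1,2).
\]
\item For $\Psi$, replace $f_2(Y)$ by $f_2(X)$ and $f_3(X)$, and expand $f_0(X)$. The numbers of copies become
\[
(2,1,1)+(2,-1,0)-(1,0,0)+(2,1,1)=(5,1,2).
\]
\end{itemize}
Both systems have the attractor $(X,Y,Z)$, and both are defined on the strongly connected graph with adjacency matrix
\[
\begin{pmatrix}5&1&2\\2&3&2\\3&0&2\end{pmatrix}.
\]
The system $\Phi$ satisfies the SSC. The system $\Psi$ satisfies the OSC with the intervals $(0,1),(0,2),(0,1)$. It does not satisfy the SSC, because $f_2(1)=f_3(0)$.
\end{proof}

Here the overlap is a single point. As Corollary \ref{cor:positive}(3) requires, $1$ is an eigenvalue of the adjacency matrix.

\section{Self-embeddings with non-empty boundary}\label{sec:embedding}

The IFS constructed below has a subfamily $\mathcal L$ which occurs twice, the second time translated by $1$. This partial symmetry lets $g$ map the corresponding pieces onto cylinders. The remaining maps are conjugated by $g$ to members of $\mathcal L$, and they produce the boundary.

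\begin{proof}[Proof of Theorem \ref{thm:embedding}]
If $t=0$, let $m=1$ and $r=10^{-4}$. If $0<t<1$, choose $m\geq 2$ so large that $r=m^{-1/t}$ satisfies $r\le10^{-4}/m$. Put $\rho=10^{-2}$, and $c_j=j/(10m)$ for $0\le j<m$. Define
\begin{gather*}
\sigma(x)=x+1,\qquad g(x)=\rho(x-4),\qquad\gamma_+=g\sigma,\qquad\gamma_-=g\sigma^{-1},\\
\alpha_j(x)=r(x-4)+4+c_j,\qquad\beta_j(x)=rx+\rho c_j ,
\end{gather*}
where juxtaposition denotes composition. Let
\[
\mathcal L=\{\beta_0,\dots,\beta_{m-1},\gamma_+,\gamma_-\},
\qquad
\Phi=\{\alpha_0,\dots,\alpha_{m-1}\}\cup\mathcal L\cup\sigma\mathcal L .
\]
The maps of $\Phi$ are homotheties with ratios $r$ and $\rho$. Let $K$ be the attractor.

\emph{Strong separation.} Let $J=[-1/5,1/5]$ and $S=J+\{0,1,4\}\subseteq[-1,5]$. The intervals $\alpha_j([-1,5])$ and $\beta_j([-1,5])$ have length $6r<\rho/(10m)$. Hence the sets $\alpha_j(S)$ are pairwise disjoint subsets of $J+4$, and the sets $\beta_j(S)$ are pairwise disjoint subsets of $\rho J$. Moreover,
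\[
\gamma_+(S)=\rho\,(J+\{-3,-2,1\}),\qquad\gamma_-(S)=\rho\,(J+\{-5,-4,-1\}).
\]
These two sets are disjoint from each other and from $\rho J$, and they lie in $J$. So the maps of $\mathcal L$ send $S$ to pairwise disjoint subsets of $J$, and the maps of $\sigma\mathcal L$ send $S$ to pairwise disjoint subsets of $J+1$. It follows that $K\subseteq S$ and that $\Phi$ satisfies the SSC. In particular, every point of $K$ has a unique coding in $\Phi^{\mathbb N}$.

\emph{The image of $K$.} For $f\in\mathcal L$ and $0\le j<m$ we have
\begin{equation}\label{eq:transducer}
g\,f=\gamma_-\,(\sigma f),\qquad g\,(\sigma f)=\gamma_+\,f,\qquad g\,\alpha_j=\beta_j\,g .
\end{equation}
Let $x\in K$. If the coding of $x$ is $\alpha_{j_1}\alpha_{j_2}\cdots$, then by \eqref{eq:transducer} the point $g(x)$ belongs to $K$ and has the coding $\beta_{j_1}\beta_{j_2}\cdots$. Otherwise $x$ lies in a cylinder $\alpha_{j_1}\cdots\alpha_{j_n}f(K)$ or $\alpha_{j_1}\cdots\alpha_{j_n}(\sigma f)(K)$, with $n\ge0$ and $f\in\mathcal L$. By \eqref{eq:transducer}, $g$ maps these cylinders onto
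\[
\beta_{j_1}\cdots\beta_{j_n}\gamma_-(\sigma f)(K)\qquad\text{and}\qquad\beta_{j_1}\cdots\beta_{j_n}\gamma_+f(K),
\]
respectively. Let $W$ be the union of all these image cylinders, and let $B$ be the attractor of $\{\beta_0,\dots,\beta_{m-1}\}$. We have shown that
\[
g(K)=B\cup W\subseteq K .
\]

\emph{The boundary.} The set $g(K)$ is closed and $W$ is open in $K$, so the relative boundary of $g(K)$ is contained in $B$. Conversely, let $y\in B$ have the coding $\beta_{j_1}\beta_{j_2}\cdots$. The cylinders $\beta_{j_1}\cdots\beta_{j_n}\alpha_0(K)$ converge to $y$ as $n\to\infty$. They are disjoint from $g(K)$, because in the coding of a point of $g(K)$ the first letter which is not one of the $\beta_j$, if there is one, is $\gamma_+$ or $\gamma_-$.

Hence the relative boundary is exactly $B$. This is a strongly separated self-similar set generated by $m$ maps of ratio $r$, and a single point when $m=1$. Therefore $\dimh B=\log m/\log(1/r)=t$.
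\end{proof}

\begin{rem}
Theorem \ref{thm:embedding} is consistent with Theorem \ref{thm:Ma}, and together they show that $g(K)$ cannot be one of the pieces of a generating IFS of $K$ which satisfies the OSC. Indeed, such an IFS satisfies the SSC, so all of its pieces are relatively open in $K$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Dayan}
Y.~Dayan, \emph{On microsets, Assouad dimension and lower dimension of random fractals, and Furstenberg's homogeneity}, arXiv preprint, 2022.

\bibitem{EKM}
M.~Elekes, T.~Keleti and A.~M\'ath\'e, \emph{Self-similar and self-affine sets: measure of the intersection of two copies}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 399--440.

\bibitem{FW}
D.-J.~Feng and Y.~Wang, \emph{On the structures of generating iterated function systems of Cantor sets}, Adv. Math. \textbf{222} (2009), 1964--1981.

\bibitem{Fraser}
J.~M.~Fraser, \emph{Assouad Dimension and Fractal Geometry}, Cambridge University Press, 2021.

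\bibitem{Fur}
H.~Furstenberg, \emph{Ergodic fractal measures and dimension conservation}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 405--422.

\bibitem{KOR}
A.~K\"aenm\"aki, T.~Ojala and E.~Rossi, \emph{Rigidity of quasisymmetric mappings on self-affine carpets}, Int. Math. Res. Not. IMRN (2018), 3769--3799.

\bibitem{LvF}
M.~L.~Lapidus and M.~van Frankenhuijsen, \emph{Fractal Geometry, Complex Dimensions and Zeta Functions}, 2nd ed., Springer, 2013.

\bibitem{Ma}
C.-Y.~Ma, \emph{Separation conditions for iterated function systems with a common attractor}, arXiv:2609.17190, 2026.

\bibitem{MW}
R.~D.~Mauldin and S.~C.~Williams, \emph{Hausdorff dimension in graph directed constructions}, Trans. Amer. Math. Soc. \textbf{309} (1988), 811--829.

\bibitem{RRY}
H.~Rao, H.-J.~Ruan and Y.-M.~Yang, \emph{Gap sequence, Lipschitz equivalence and box dimension of fractal sets}, Nonlinearity \textbf{21} (2008), 1339--1347.

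\bibitem{Wang}
J.~Wang, \emph{The open set conditions for graph directed self-similar sets}, Random Comput. Dynam. \textbf{5} (1997), 283--305.

\bibitem{Widder}
D.~V.~Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.

\bibitem{Xiao}
J.-C.~Xiao, \emph{On a self-embedding problem for self-similar sets}, Ergodic Theory Dynam. Systems \textbf{44} (2024).

\end{thebibliography}

\end{document}
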